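# Exact scaling function for phase ordering in bulk uniaxial nematics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase ordering in a bulk uniaxial nematic is studied without confining the director to a plane. The order parameter is mapped covariantly onto a five-component auxiliary tensor, using a solution of the Euler–Lagrange equation that contains the string cores. The resulting Gaussian average, previously known only numerically or asymptotically, is evaluated exactly in terms of elliptic integrals. The growth law is $L\sim t^{1/2}$, but no choice of length scale turns the scaling function into that of the $O(2)$ model. For equal auxiliary-field correlations, the short-distance singularity is larger by $9/8$ and the string density by $3/2$. For weak initial fluctuations the Gaussian approximation is then removed: the scaling function is derived rigorously from the Landau–de Gennes equation, on a time interval that extends beyond the saturation of nematic order.

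## I. Introduction

Phase ordering is controlled by topological defects, and systems with similar defects tend to have similar correlations [1]. A bulk uniaxial nematic coarsens through a tangle of charge $1/2$ disclination lines (strings), whose spacing grows as $t^{1/2}$ [2]. In simulations its correlation function is very close to that of the three-dimensional $O(2)$ model [3]. It is natural to ask whether the two are identical.

Bray, Puri, Blundell and Somoza [4] took the director to be the leading eigenvector of a Gaussian tensor field. They found the $k^{-5}$ tail characteristic of strings, but the correlation function had to be generated numerically. The same Gaussian average occurs for the principal axes of the cosmological tidal field, where Desjacques and Smith obtained its large-distance asymptotics [5]. No exact evaluation seems to be known.

Wickham [6] used instead a two-component auxiliary field, with a mapping that resolves the biaxial string core. He concluded that the nematic and the $O(2)$ model are isomorphic within the Gaussian approximation. His mapping, however, keeps the director in one fixed plane throughout the sample. Zapotocky and Goldbart [7] later found that the Porod amplitudes per unit length of equilibrium nematic and $O(2)$ strings are in the ratio $3/4$, whereas the isomorphism gives the ratio $1$.

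In this paper the problem is solved with the full rotational symmetry. A covariant mapping with string cores is constructed, and the correlation function is obtained exactly, Eq. (3.5). This gives the explicit late-time scaling equation for an isotropic quench and shows that the isomorphism fails for such a quench. The solution reproduces the ratio $3/4$. It also indicates why the two scaling functions are difficult to distinguish.

The second result uses no closure. Hairer, Lê and Rosati [8] proved that fronts in the scalar Allen–Cahn equation, started from suitably weak Gaussian noise, form on the nodal set of a Gaussian field and then move by mean curvature. For the Landau–de Gennes equation, Kirr, Wilkinson and Zarnescu [9] proved diffusive scaling for small localized data that decay to the isotropic state. Here the isotropic state is unstable, and the data fill space and need not be Gaussian. In the limit of weak initial fluctuations the correlation function is shown to converge to the exact Gaussian form, both while nematic order develops and for a long time afterwards.

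## II. Models

The Gaussian theory of the $O(n)$ model is recalled first, since it supplies the standard of comparison.

### A. The $O(n)$ model

The order parameter obeys $\partial_t\vec\psi=\nabla^2\vec\psi+(1-\psi^2)\vec\psi$. It is written as a function of a Gaussian field $\vec m$, and reduces to $\hat m$ away from defects. Let each component of $\vec m$ have variance $S_0(t)$ and normalized correlation $f(r,t)$. For $n=2$ the order-parameter correlation is [10,11]

$$
F_2(f)=\frac{\pi f}{4}\,{}_2F_1\!\left(\tfrac12,\tfrac12;2;f^2\right)
=1+\tfrac12(1-f)\ln(1-f)+O(1-f). \tag{2.1}
$$

Set $L^2=4t$ and $x=r/L$. There are two standard ways to fix $f$. In the Ohta–Jasnow–Kawasaki (OJK) theory [12] the auxiliary field diffuses, and $f=e^{-x^2/2}$. In the self-consistent theory [6,11], $\mathcal F(x)=F_2(f(x))$ satisfies

$$
\vec x\cdot\nabla\mathcal F+\nabla^2\mathcal F+\frac{\pi}{2\mu}\,f\,\frac{\partial\mathcal F}{\partial f}=0,
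\qquad S_0=\frac{2\mu}{\pi}L^2 . \tag{2.2}
$$

The eigenvalue $\mu$ is selected by requiring Gaussian decay at large $x$.

### B. Nematic liquid crystals

The order parameter $Q$ belongs to the five-dimensional space of traceless symmetric $3\times3$ matrices, with inner product $Q\cdot Q'=\mathrm{Tr}\,QQ'$. With equal elastic constants it evolves by

$$
\partial_tQ=\nabla^2Q+g(Q),\qquad
g(Q)=aQ+b\left(Q^2-\tfrac13|Q|^2I\right)-|Q|^2Q . \tag{2.3}
$$

Here $g=-\partial V/\partial Q$, with $V=-\frac a2|Q|^2-\frac b3\mathrm{Tr}\,Q^3+\frac14|Q|^4$. The constants $a,b>0$ are arbitrary; Ref. [6] has $a=1/3$, $b=1$.

A traceless symmetric matrix $M$ with $|M|=\beta$ has ordered eigenvalues

$$
m_{i}=\sqrt{\tfrac23}\,\beta\cos\frac{\theta-2\pi(i-1)}{3},\qquad i=1,2,3,\quad 0\le\theta\le\pi , \tag{2.4}
$$

where $\beta^3\cos\theta=\sqrt6\,\mathrm{Tr}\,M^3$. In particular,

$$
m_1-m_2=\sqrt2\,\beta\sin\frac{\pi-\theta}{3}. \tag{2.5}
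$$

The Vandermonde factor $\prod_{i<j}(m_i-m_j)$ is proportional to $\beta^3\sin\theta$. For an isotropic Gaussian $M$, the angle $\theta$ is therefore independent of $\beta$ and has density $\frac12\sin\theta$.

When $m_1>m_2$, let $\hat n$ be the unit eigenvector belonging to $m_1$ and define

$$
\Pi(M)=\hat n\hat n-\tfrac13 I . \tag{2.6}
$$

Otherwise put $\Pi(M)=0$. The minima of $V$ are the tensors $s_0(\hat n\hat n-I/3)$, with $s_0=(b+\sqrt{b^2+24a})/4$.

After a quench from the isotropic phase, the statistics are invariant under $Q\to RQR^T$ for every rotation $R$. Thus $\langle Q\rangle=0$, and the correlation function is

$$
C(\vec r,t)=\frac{\langle Q(\vec r,t)\cdot Q(0,t)\rangle}{\langle|Q(0,t)|^2\rangle}. \tag{2.7}
$$

## III. String defects in the nematic

### A. The covariant mapping

Near any one string the director rotates in a plane, but this plane varies from place to place. To allow for this, write $Q=\sigma(M)$, where the auxiliary field $M$ is itself a traceless symmetric tensor and $\sigma(RMR^T)=R\sigma(M)R^T$.

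Appendix A shows that there is a smooth, bounded map of this kind satisfying

$$
\nabla_M^2\sigma+g(\sigma)=0,\qquad \sigma(\rho M)\to s_0\Pi(M)\quad(\rho\to\infty), \tag{3.1}
$$

where the limit holds in measure on bounded sets. Thus $\sigma$ solves the Euler–Lagrange equation, as does the mapping of Ref. [6], while its large-field limit is the mapping of Ref. [4].

Strings lie where $m_1=m_2$, a condition of codimension two. There covariance makes the largest eigenvalue of $Q$ degenerate, as it should be at a string core. The isotropic point $M=0$ has codimension five and is not met in three dimensions. The absence of point defects is therefore a consequence of the mapping.

Now take $M$ to be Gaussian with zero mean. Rotational invariance makes its five components independent, with a common variance $S_0$ and normalized correlation $f$. At late times $S_0$ is large, and (3.1) gives

$$
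C=F(f)\equiv\tfrac32\langle\Pi(M)\cdot\Pi(M')\rangle=\langle P_2(\hat n\cdot\hat n')\rangle . \tag{3.2}
$$

Here $M,M'$ are the fields at the two points, and $P_2$ is the Legendre polynomial.

### B. The correlation function

Rescale $M$ and $M'$ to unit variance. First-order perturbation theory gives $\nabla_Mm_1=\Pi(M)$. Price's identity for Gaussian variables [13], $\partial_f\langle u(M)u(M')\rangle=\langle\nabla u(M)\cdot\nabla u(M')\rangle$, then reduces (3.2) to a problem about eigenvalues:

$$
F(f)=G'(f),\qquad G(f)=\tfrac32\langle m_1m_1'\rangle . \tag{3.3}
$$

Appendix B shows that $G$ is the unique solution, analytic at $f=0$, of

$$
\begin{aligned}
&(4-f^2)\left[f^2(1-f^2)G''+f(1+f^2)G'\right]+(f^4+3f^2-1)G\\
&\qquad=\frac{27}{16}f^3+\frac{81}{8\pi}\left[(4f^2-1)\sqrt{1-f^2}+3f^3\sin^{-1}f\right].
\end{aligned} \tag{3.4}
$$

This equation can be integrated. For $0<f<1$ the result is

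$$
\boxed{\;F(f)=\frac{81}{8\pi}\sin^{-1}f+\frac9\pi\,\frac{d}{df}\int_0^f
\frac{Y(f)Y(-u)-Y(-f)Y(u)}{\sqrt{fu}\,(1-u^2)^2(4-u^2)}\,W(u)\,du\;} \tag{3.5}
$$

where

$$
\begin{aligned}
W(u)&=u^2-\frac{18}{\pi}\left[u\sqrt{1-u^2}+(1+u^2)\sin^{-1}u\right],\\
Y(f)&=E(k)-(1-k^2)K(k),\qquad k^2=\tfrac14(2+3f-f^3),
\end{aligned} \tag{3.6}
$$

and $K,E$ are the complete elliptic integrals of modulus $k$.

All Taylor coefficients follow from the recurrence (B7). The series begins

$$
F(f)=\frac{81}{40\pi}f+\frac{81}{560}f^2+\frac{81}{560\pi}f^3+\frac{27}{616}f^4+\cdots . \tag{3.7}
$$

The first term gives $\langle(\hat n\cdot\hat n')^2\rangle-\frac13\simeq27f/20\pi$, in agreement with the asymptotic result of Ref. [5]. The even powers have no counterpart in any $O(n)$ model, where the correlation is odd in $f$.

To find the short-distance behaviour, put $y=1-f$. Directly from the definitions, $F(1)=1$ and $G(1)=\langle\beta^2\rangle\langle\cos^2(\theta/3)\rangle=29/8$. The right-hand side of (3.4) is $\frac{135}8f^3+O(y^{5/2})$, and the indicial exponents at $f=1$ are $0$ and $2$. Hence $F=1+Ay\ln y+O(y)$ for some constant $A$.

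At order $y^0$, Eq. (3.4) reads $6+3\cdot\frac{29}8=\frac{135}8$, which is an independent check. At order $y$ it gives $6A+\frac{189}4=\frac{405}8$. Therefore

$$
F(f)=1+\tfrac9{16}(1-f)\ln(1-f)+O(1-f). \tag{3.8}
$$

### C. Comparison with the $O(2)$ model

The self-consistent closure is carried out as in Refs. [6,11]. Multiply (2.3) by $Q$ at a second point, average, and use (3.1) to replace $g(\sigma)$ by $-\nabla_M^2\sigma$. Inside a Gaussian average, $\frac12\nabla_M^2$ differentiates with respect to the variance of $M$, with the other covariances fixed. At leading order $C$ depends on that variance only through $f$, so

$$
\tfrac12\partial_tC=\nabla^2C+\frac{f}{S_0}F'(f). \tag{3.9}
$$

A scaling solution has $L\sim t^{1/2}$, and $\mathcal F(x)=F(f(x))$ obeys (2.2), with (3.5) in place of (2.1).

Balancing the logarithms in (2.2) gives $f\simeq1-\pi x^2/12\mu$ at small $x$. At large $x$ the equation becomes linear. Thus

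$$
\mathcal F\simeq1+\frac98\,\frac{\pi}{12\mu}\,x^2\ln x\quad(x\to0),\qquad
\mathcal F\propto x^{\pi/2\mu-3}e^{-x^2/2}\quad(x\to\infty). \tag{3.10}
$$

The $O(2)$ function has the same asymptotic forms, with its own $\mu$ and without the factor $9/8$. Suppose the two functions agreed after a rescaling of $x$. Their tails would force the scale factor to be one and the eigenvalues to be equal. Their short-distance forms would then disagree. *The two scaling functions are therefore different for every choice of length scale.*

The same holds in the OJK theory, where $\mathcal F=F(e^{-x^2/2})$. The tails again fix the scale, and their amplitudes are $81/40\pi$ and $\pi/4$.

The functions are nevertheless close. By (2.1) and (3.8), $F(f)$ and $F_2(f^{9/8})$ have the same leading singularity. Their series give $0.368$ and $0.370$ at $f=0.5$, and $0.066$ and $0.059$ at $f=0.1$. In the OJK theory, replacing $f$ by $f^{9/8}$ only rescales $x$ by six percent. Most of the difference is thus absorbed when the abscissa of simulation data is fitted, as it is in Ref. [6].

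### D. The line density of string

Let $S^{(2)}$ be the variance of one spatial derivative of one component of $M$, so that $1-f\simeq S^{(2)}r^2/2S_0$. Introduce orthonormal coordinates $\vec y=(y_1,y_2)$ normal to the cone $m_1=m_2$, with $|\vec y|=(m_1-m_2)/\sqrt2$. The line density is $\eta=\delta(\vec y)\,|\nabla y_1\times\nabla y_2|$.

From (2.5) and $\langle\beta^{-2}\rangle=1/3S_0$,

$$
\mathrm{Prob}(|\vec y|<y)\simeq\tfrac94y^2\langle\beta^{-2}\rangle=\frac{3y^2}{4S_0}\qquad(y\to0).
$$

Hence $\langle\delta(\vec y)\rangle=3/4\pi S_0$. At a given point $\nabla M$ is independent of $M$. The gradients $\nabla y_1,\nabla y_2$ are therefore independent isotropic Gaussian vectors, and $\langle|\nabla y_1\times\nabla y_2|\rangle=2S^{(2)}$. This gives

$$
\langle\eta\rangle=\frac32\,\frac{S^{(2)}}{\pi S_0}, \tag{3.11}
$$

which is $3/2$ times the $O(2)$ value [6]. The factor $3/2$ is equivalent to the known volume of the set of symmetric matrices with a repeated eigenvalue [14]. One has $\langle\eta\rangle=3/8\pi t$ in the OJK theory and $\langle\eta\rangle=1/16\mu t$ in the self-consistent theory.

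The Fourier transform of $r^2\ln r$ is $12\pi^2k^{-5}$. Equations (3.8) and (3.11), and their $O(2)$ analogues, then give the tails of the structure factors:

$$
S(k)\simeq\tfrac92\pi^3\langle\eta\rangle k^{-5}\ \ \text{(nematic)},\qquad
S(k)\simeq6\pi^3\langle\eta\rangle k^{-5}\ \ (O(2)). \tag{3.12}
$$

For strings with equilibrium profiles the amplitudes are $3\pi^3$ and $4\pi^3$ [7]. Both Gaussian amplitudes are larger by the same factor, and their ratio is exactly the $3/4$ of Ref. [7].

## IV. Weak initial fluctuations in the bulk nematic

No closure is assumed in this section. Let $Q$ be the bounded solution of (2.3) on $\mathbb R^3$ with $Q(\vec r,0)=\varepsilon\,\xi(\vec r)$. The random tensor field $\xi$ does not depend on $\varepsilon$ and has three properties:

1. It is statistically homogeneous, satisfies $|\xi|\le1$, and is independent on sets separated by more than a fixed distance.
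2. Its law is invariant under $\xi\to R\xi R^T$.
3. It satisfies $\int d^3r\,\langle\xi(\vec r)\cdot\xi(0)\rangle>0$.

An example is $\xi=\hat n\hat n-I/3$, with independent uniform directors on the cells of a randomly translated cubic lattice.

Put $M(t)=e^{t\nabla^2}\xi$, which has typical size $t^{-3/4}$. Order saturates near the time $T$ defined as the large root of

$$
\varepsilon e^{aT}=T^{3/4},\qquad T\simeq a^{-1}\ln(1/\varepsilon). \tag{4.1}
$$

The following statement is proved in Appendix C.

*Fix $0<\alpha<1$. Let $\varepsilon\to0$, and let $t=t(\varepsilon)\to\infty$ with $t\le T+T^\alpha$. Then*

$$
\left\langle|\Pi(Q(\vec r,t))-\Pi(M(\vec r,t))|^2\right\rangle\to0, \tag{4.2}
$$

*and at fixed $\vec x=\vec r/\sqrt{4t}$ the director correlation satisfies*

$$
\tfrac32\left\langle\Pi(Q(\vec r,t))\cdot\Pi(Q(0,t))\right\rangle\to F(e^{-x^2/2}). \tag{4.3}
$$

*If also $t-T\to\infty$, then*

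$$
\left\langle|Q(\vec r,t)-s_0\Pi(M(\vec r,t))|^2\right\rangle\to0,\qquad C(\vec r,t)\to F(e^{-x^2/2}). \tag{4.4}
$$

In this regime the Gaussian statistics, the five-component auxiliary field and the length $t^{1/2}$ all follow from the equation of motion. The limit is independent of $a$, $b$ and the distribution of $\xi$.

The same proof, applied to the $O(2)$ model with $O(2)$-invariant data, gives $F_2(e^{-x^2/2})$. By Sec. III C, the two nonlinear equations therefore have different scaling functions here.

## V. Discussion

The Gaussian scaling function of a bulk nematic, with the director free to point in any direction, is determined by (3.5). It shares the growth exponent and the Porod exponent of the $O(2)$ model. It differs in its shape and in its relation to the string density.

The isomorphism of Ref. [6] remains valid for planar states. For the coefficients used there, $3a=b^2$, the tensors with fixed eigenvector $\hat z$ and eigenvalue $-b/3$ form an invariant plane, on which (2.3) reduces to the $O(2)$ equation [15]. Such states have $\langle Q\rangle\ne0$ and cannot describe an isotropic ensemble.

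Some questions are left open. In the interval covered by Sec. IV, $L$ grows by an unbounded factor before saturation, but only by a factor $1+o(1)$ after it. For $t\gg T$ the results still rest on the Gaussian approximation, as do those of Refs. [4,6]. The eigenvalue $\mu$ of the new scaling equation has not been computed. The rapid decay of the monopole density seen in experiments [2] is not addressed.

## Appendix A

The mapping (3.1) is constructed here by minimization. The method adapts an idea used for equivariant solutions with finite reflection symmetry [16].

If $M$ is diagonal with $m_1>m_2>m_3$, covariance under rotations by $\pi$ about the axes makes $\sigma(M)$ diagonal. Call its entries $q=(q_1,q_2,q_3)$. Then

$$
|\nabla_M\sigma|^2=|\nabla_mq|^2+\sum_{i<j}w_{ij}(q_i-q_j)^2,\qquad w_{ij}=(m_i-m_j)^{-2}. \tag{A1}
$$

Let $p$ be the nearest-point projection of the plane $\sum q_i=0$ onto the wedge $q_1\ge q_2\ge q_3$. Replacing $q$ by $p(q)$ does not increase (A1). For the first term this holds because $p$ is 1-Lipschitz. For the second it is clear when $p(q)=q$ or $p(q)=0$. If $p(q)=(u,u,u-v)$ lies on a wall, then $q=(u-e,u+e,u-v)$ with $e,v\ge0$. Since $w_{23}\ge w_{13}$,

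$$
w_{23}(v+e)^2+w_{13}(v-e)^2\ge(w_{23}+w_{13})v^2 .
$$

The other wall is treated in the same way.

By permutation symmetry, $\nabla V$ is tangent to the walls and vanishes at the origin. Hence $V\circ p$ is continuously differentiable, with gradient $(\nabla V)\circ p$. Minimize

$$
\int_{|M|<R}d^5M\left[\tfrac12|\nabla_M\sigma|^2+V(p(q))-V_{\min}\right]
$$

over covariant $H^1$ maps. A minimizing sequence may be projected into the wedge. It may then be truncated radially at a fixed large value of $|q|$, beyond which $V$ increases along rays. A minimizer therefore exists, lies in the wedge, and is bounded independently of $R$.

Its first variation gives $\nabla_M^2\sigma+g(\sigma)=0$ against covariant test functions. Averaging over rotations extends this to all test functions. Elliptic regularity then bounds the derivatives of $\sigma$ on $|M|<R-1$, uniformly in $R$.

Compare the minimizer with the Lipschitz map $s_0\Pi(M)\min(1,m_1-m_2)$, whose energy density is at most $C/[1+(m_1-m_2)^2]$. By (2.5), the part of the ball $|M|<\rho$ with $m_1-m_2<y$ has volume $O(\rho^3y^2)$. The comparison map thus has energy $O(\rho^3\ln\rho)$ in this ball. Joining it linearly to $\sigma$ across a shell of unit width costs $O(\rho^4)$. Minimality gives

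$$
\int_{|M|<\rho}d^5M\,[V(\sigma)-V_{\min}]\le C\rho^4,\qquad 2\le\rho\le R-1. \tag{A2}
$$

Letting $R\to\infty$ along a subsequence yields an entire solution that obeys (A2). The ball has volume of order $\rho^5$, and the only minimum of $V$ in the wedge is $s_0(2,-1,-1)/3$. This proves the limit in (3.1).

## Appendix B

Equations (3.4) and (3.5) are derived here by expanding $\sqrt{3/2}\,m_1=\beta\cos(\theta/3)$ in Hermite polynomials.

**Angular part.** On functions of $\theta$, the Laplacian of the unit four-sphere is $9(\sin\theta)^{-1}\partial_\theta\sin\theta\,\partial_\theta$. Thus $\beta^{3\nu}P_\nu(\cos\theta)$ is a harmonic polynomial of degree $3\nu$, as is familiar from nuclear quadrupole vibrations [17]. Define

$$
c_\nu=\tfrac12\int_0^\pi\cos(\theta/3)P_\nu(\cos\theta)\sin\theta\,d\theta,\qquad c_0=\tfrac{27}{32},\quad c_1=\tfrac9{140}.
$$

Legendre's equation and the standard recurrences give

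$$
\partial_\theta^2\left[\sin\theta\,(P_{\nu+2}-P_\nu)\right]=-\sin\theta\left[(\nu+3)^2P_{\nu+2}-\nu^2P_\nu\right].
$$

Multiply by $\cos(\theta/3)$ and integrate by parts twice. The boundary terms vanish, leaving

$$
\frac{c_{\nu+2}}{c_\nu}=\frac{(3\nu-1)(3\nu+1)}{(3\nu+8)(3\nu+10)}. \tag{B1}
$$

It follows that

$$
c_\nu\frac{\Gamma(3\nu/2+3)}{\Gamma((3\nu-1)/2)}=(-1)^{\nu+1}\frac{27}{32}\rho_\nu,\qquad
\rho_\nu=\frac{\Gamma(\nu/2+1)}{\Gamma((\nu+1)/2)}. \tag{B2}
$$

Indeed, the two sides agree for $\nu=0,1$, and both are multiplied by $(\nu+2)/(\nu+1)$ when $\nu\to\nu+2$.

**Radial part.** Put $v=\beta^2/2$, whose density is $v^{3/2}e^{-v}/\Gamma(5/2)$. In terms of Laguerre polynomials, the functions

$$
H_{\nu j}=v^{3\nu/2}L_j^{(3\nu+3/2)}(v)P_\nu(\cos\theta)
$$

form an orthogonal basis for rotationally invariant functions of $M$. They are Hermite polynomials of degree $N=3\nu+2j$. Standard Laguerre integrals give

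$$
\langle H_{\nu j}^2\rangle=\frac{\Gamma(j+3\nu+5/2)}{(2\nu+1)\,j!\,\Gamma(5/2)},\qquad
\left\langle\beta\cos\tfrac\theta3\,H_{\nu j}\right\rangle=\frac{\sqrt2\,c_\nu\Gamma(3\nu/2+3)}{j!\,\Gamma(5/2)}\left(\frac{3\nu-1}2\right)_j ,
$$

where $(z)_j$ is the rising factorial. By Mehler's formula, each basis function contributes $f^N\langle\beta\cos\frac\theta3\,H_{\nu j}\rangle^2/\langle H_{\nu j}^2\rangle$ to $G$. Using (B2), one finds $G=\sum_N\kappa_Nf^N$, with $\kappa_1=0$ and otherwise

$$
\kappa_N=\frac{243}{128\sqrt\pi}\,\Gamma\!\left(\frac{N-1}2\right)^2s_N,\qquad
s_N=\sum_\nu\frac{(2\nu+1)\rho_\nu^2}{\Gamma(j+1)\Gamma(l+1)}. \tag{B3}
$$

Here $j=(N-3\nu)/2$ and $l=(N+3\nu+3)/2$. The sum runs over $\nu\ge0$ with the parity of $N$. It terminates because $1/\Gamma(j+1)$ vanishes for negative integer $j$.

**Recurrence.** Replacing $N$ by $N-2$ multiplies the summand in (B3) by $jl$. Replacing $N$ by $N-4$ multiplies it by $j(j-1)l(l-1)$. Expansion of both sides verifies the polynomial identity

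$$
\begin{aligned}
&(2\nu+1)\left[(N-3)^2(N^2-\tfrac14)-(5N^2-28N+33)\,jl+4j(j-1)l(l-1)\right]\\
&\qquad=6\left[(\nu-1)^2\,l(l-1)(l-2)-(\nu+2)^2\,j(j-1)(j-2)\right].
\end{aligned} \tag{B4}
$$

After multiplication by $\rho_\nu^2/[\Gamma(j+1)\Gamma(l+1)]$, the right-hand side becomes $6(U_\nu-U_{\nu+2})$, where

$$
U_\nu=\frac{(\nu-1)^2\rho_\nu^2}{\Gamma(j+1)\Gamma(l-2)}. \tag{B5}
$$

The sum over $\nu$ telescopes. Since $U_1=0$,

$$
(N-3)^2(N^2-\tfrac14)s_N-(5N^2-28N+33)s_{N-2}+4s_{N-4}=
\begin{cases}
\dfrac{6}{\pi\,(N/2)!\,\Gamma(\frac{N-1}2)},&N\text{ even},\\[2mm]
0,&N\text{ odd}.
\end{cases} \tag{B6}
$$

For $N\ne1,3$, multiply by $243\,\Gamma(\frac{N-3}2)^2/(128\sqrt\pi)$. For $N=1,3$, use $\kappa_1=0$ and the value $\kappa_3=27/560$ from (B3). With $\kappa_N=0$ for $N<0$, the result is

$$
(4N^2-1)\kappa_N-(5N^2-28N+33)\kappa_{N-2}+(N-5)^2\kappa_{N-4}=r_N , \tag{B7}
$$

where

$$
r_{2i}=\frac{243}{8\pi}\,\frac{(-3/2)_i}{i!\,(2i-3)},\qquad r_3=\frac{27}{16},
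$$

and all other odd $r_N$ vanish.

Multiplying the left-hand side of (B7) by $f^N$ and summing gives the left-hand side of (3.4). The even terms on the right sum to $243f^3/8\pi$ times the odd antiderivative of $(1-f^2)^{3/2}f^{-4}$. That antiderivative is

$$
\sin^{-1}f+\frac{(4f^2-1)\sqrt{1-f^2}}{3f^3},
$$

which proves (3.4). The analytic solution is unique because $4N^2-1$ never vanishes.

**Integration.** Let $\mathcal L$ be the operator on the left of (3.4). Direct differentiation gives

$$
\mathcal L\left[\sqrt{1-f^2}+f\sin^{-1}f\right]=(7f^2-1)\sqrt{1-f^2}+(3+6f^2)f\sin^{-1}f .
$$

Hence $\tilde G=G-\frac{81}{8\pi}[\sqrt{1-f^2}+f\sin^{-1}f]$ obeys $\mathcal L\tilde G=\frac{27}{16}fW(f)$.

With $z=(2+3f-f^3)/4$, the homogeneous equation $\mathcal L(f^{-1/2}Y)=0$ becomes $4z(1-z)Y_{zz}=Y$. It is solved by $E-(1-z)K$, with $k^2=z$, and by the reflection of this function under $z\to1-z$. The reflection corresponds to $f\to-f$.

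Since $Y_z=K/2$, Legendre's relation shows that $Y(-f)/\sqrt f$ and $Y(f)/\sqrt f$ have Wronskian $3\pi(1-f^2)/16f$. Variation of parameters gives, as a particular solution, $9/\pi$ times the integral in (3.5). The substitution $u=fu'$ shows that this solution is analytic at $f=0$. It therefore equals $\tilde G$, and differentiation gives (3.5).

## Appendix C

This appendix proves (4.2)–(4.4). The picture of linear growth followed by local saturation goes back to Ref. [18] and is used for the scalar equation in Ref. [8]. The tensor equation is handled here through a scalar inequality for the error and a local energy estimate.

The letters $C,c$ denote positive constants independent of $\varepsilon$. Since $Q\cdot g(Q)<0$ for large $|Q|$, the maximum principle gives $|Q|\le C$. Parabolic regularity then bounds the derivatives of $Q$ for $t\ge1$.

**1. The linear field.** Let $Z_t=t^{3/4}M(t)$. Rotational invariance gives it zero mean and a covariance proportional to the identity on the five components. Because $\xi$ is bounded and has finite range of dependence, the joint cumulants of $Z_t$ of order $i\ge3$ are $O(t^{3/2-3i/4})$.

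The finite-dimensional distributions of $Z_t(\sqrt{4t}\,\vec x)$ therefore converge to those of a Gaussian field. Convolution of two heat kernels gives $f=e^{-x^2/2}$, and the third assumption on $\xi$ makes the variance positive. The map $\Pi$ is bounded, scale invariant and continuous almost everywhere. It is thus enough to prove the two mean-square limits in (4.2) and (4.4).

The covariance of $\xi$ is integrable, so for any kernel $\phi$,

$$
\langle|\phi*\xi|^2\rangle\le C\|\phi\|_{L^2}^2 . \tag{C1}
$$

**2. Linear growth.** Put $h=\varepsilon e^{at}$ and $t_1=T-(2/a)\ln T$, so that $h(t_1)=T^{-5/4}$. One has $|g(Q)-aQ|\le C|Q|^2$. Duhamel's formula and a continuity argument give

$$
|Q|\le2h,\qquad|Q-hM|\le Ch^2\qquad(t\le t_1). \tag{C2}
$$

Thus $|t^{3/4}Q/h-Z_t|\le CT^{-1/2}$, which proves (4.2) for $t\le t_1$.

Write $Z=T^{3/4}M(t_1)$, with eigenvalues $z_1\ge z_2\ge z_3$. By (C2), uniformly in space,

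$$
Q(\vec r,t_1)=T^{-2}\left[Z(\vec r)+O(T^{-1/2})\right]. \tag{C3}
$$

Let $\Omega_B$ be the event

$$
|Z(0)|\le B,\qquad z_1(0)-z_2(0)\ge1/B,\qquad\sup_{r\le\sqrt T}|\nabla Z|\le BT^{-1/2}.
$$

By (C1), the derivatives of $Z(\sqrt T\,\cdot)$ up to third order have bounded second moments. Sobolev's inequality and step 1 then give

$$
\lim_{B\to\infty}\limsup_{\varepsilon\to0}\mathrm{Prob}(\Omega_B^c)=0. \tag{C4}
$$

Until the final average, work on $\Omega_B$ and let constants depend on $B$. At every point $\vec r_0$ with $r_0\le c\sqrt T$, the first two bounds defining $\Omega_B$ hold with $2B$ in place of $B$. Fix such a point.

**3. Local relaxation.** Let $q(t)$ solve $\dot q=g(q)$ with $q(t_1)=T^{-2}Z(\vec r_0)$. Its eigenvectors do not move. Its coordinates (2.4) obey

$$
\dot\beta=\beta\,(a+b'\beta\cos\theta-\beta^2),\qquad\dot\theta=-3b'\beta\sin\theta,\qquad b'=b/\sqrt6 . \tag{C5}
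$$

Set $w(t)=\min(1,e^{a(t-T)})$, so that $w(t_1)=T^{-2}$. Comparison with the two scalar equations in which $\cos\theta=\pm1$ gives $cw\le\beta\le Cw$.

The angle $\theta$ starts bounded away from $\pi$, and $\tan(\theta/2)$ is multiplied by $\exp(-3b'\int\beta\,dt)$. The gap (2.5) of $q$ is therefore at least $cw$, and $\theta$ decays exponentially after time $T$. The equation for $\beta$ is then an exponentially small perturbation of its $\theta=0$ form, whose positive fixed point is exponentially attracting. Hence

$$
|q(t)-s_0\Pi(Z(\vec r_0))|\le Ce^{-c(t-T)}\qquad(t\ge T). \tag{C6}
$$

Let $\Lambda(t)$ be the largest eigenvalue of the symmetric Jacobian of $g$ at $q(t)$. As a function of $q$, this eigenvalue is Lipschitz on bounded sets. It equals $a$ at the origin and is nonpositive at a minimum of $V$. Consequently

$$
\Lambda(t)\le\dot w/w+C_3e^{-c|t-T|}. \tag{C7}
$$

Choose $t_2=T+C\ln T$ so that the right-hand side of (C6) is at most $T^{-1}$ at $t_2$.

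**4. Saturation.** Put $D=|Q-q|$, which is bounded by a constant $C_0$. Kato's inequality and a Taylor expansion of $g$ give, in the weak sense,

$$
(\partial_t-\nabla^2)D\le\Lambda D+C_1\min(D^2,C_0D). \tag{C8}
$$

Let $R=(\ln T)^2$ and $\delta=T^{-1/2}(\ln T)^2$. By (C3), $D(t_1)\le C_2\delta w(t_1)$ on the ball $|\vec r-\vec r_0|\le R$. Define

$$
D_1=C_2\delta\,w(t)\exp\int_{t_1}^t\left(C_3e^{-c|s-T|}+\frac1{\ln T}\right)ds,\qquad
D_2=C_0e^{\gamma(t-t_1)}\frac{\varphi(|\vec r-\vec r_0|)}{\varphi(R)},
$$

where $\varphi(r)=\sinh r/r$ satisfies $\nabla^2\varphi=\varphi$, and $\gamma=1+\sup|\Lambda|+2C_0C_1$.

Since $t_2-t_1=O(\ln T)$, one has $D_1\le C\delta w$ up to time $t_2$. In particular, $4C_1D_1\le1/\ln T$ for large $T$. Considering separately the cases $D_1\ge D_2$ and $D_1<D_2$ shows that

$$
\min\left[(D_1+D_2)^2,\;C_0(D_1+D_2)\right]\le4D_1^2+2C_0D_2 .
$$

Together with (C7), this makes $D_1+D_2$ a supersolution of (C8). It dominates $D$ at time $t_1$ and on the boundary of the ball, and hence throughout the ball. Within unit distance of $\vec r_0$, $D_2\le T^Ce^{-R/2}$ is smaller than every power of $1/T$. Thus

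$$
|Q-q|\le C\delta\,w(t)\qquad(|\vec r-\vec r_0|\le1,\quad t_1\le t\le t_2). \tag{C9}
$$

Because the gap of $q$ is at least $cw$, it follows that on this time interval

$$
|\Pi(Q(\vec r_0,t))-\Pi(Z(\vec r_0))|\le C\delta . \tag{C10}
$$

For $T\le t\le t_2$, Eq. (C6) also gives

$$
|Q(\vec r_0,t)-s_0\Pi(Z(\vec r_0))|\le C\delta+Ce^{-c(t-T)}. \tag{C11}
$$

The difference $Q-q$ satisfies $|(\partial_t-\nabla^2)(Q-q)|\le C|Q-q|$. The interior gradient estimate and (C9) therefore give $|\nabla Q(\vec r_0,t_2)|\le C\delta$. With (C11), this shows that the energy density $\mathcal E=\frac12|\nabla Q|^2+V-V_{\min}$ obeys

$$
\mathcal E(\vec r,t_2)\le C\delta^2\qquad(r\le c\sqrt T). \tag{C12}
$$

**5. After saturation.** Let $\ell=T^{\alpha/2}$ and $\chi=e^{-r/\ell}/8\pi\ell^3$, so that $\int\chi=1$ and $|\nabla\chi|=\chi/\ell$. Equation (2.3) implies $\partial_t\mathcal E=\nabla\cdot(\partial_tQ\cdot\nabla Q)-|\partial_tQ|^2$. Integration by parts and Young's inequality give

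$$
\frac d{dt}\int\chi\,\mathcal E\le-\frac12\int\chi\,|\partial_tQ|^2+\frac1{\ell^2}\int\chi\,\mathcal E .
$$

The density $\mathcal E$ is bounded, and the mass of $\chi$ outside $r=c\sqrt T$ is smaller than every power of $1/T$. So (C12) gives $\int\chi\,\mathcal E(t_2)\le C\delta^2$. Gronwall's inequality then bounds $\int_{t_2}^{t_2+\ell^2}dt\int\chi|\partial_tQ|^2$ by $C\delta^2$. By the Cauchy–Schwarz inequality, for $t_2\le t\le t_2+\ell^2$,

$$
\int\chi\,|Q(t)-Q(t_2)|^2\le C\ell^2\delta^2=CT^{\alpha-1}(\ln T)^4\to0 . \tag{C13}
$$

Now average over all initial data. Statistical homogeneity turns (C13) into

$$
\langle|Q(0,t)-Q(0,t_2)|^2\rangle\le o(1)+C'\,\mathrm{Prob}(\Omega_B^c), \tag{C14}
$$

where $C'$ is independent of $B$.

Combine (C10), (C11) and (C14). Let $\varepsilon\to0$, and then let $B\to\infty$ using (C4). This proves both mean-square limits at $\vec r=0$ for $t_1\le t\le T+T^\alpha$, with $\Pi(Z(0))$ in place of $\Pi(M(0,t))$.

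On this interval $t/t_1\to1$, so (C1) gives $\langle|Z_t(0)-Z(0)|^2\rangle\to0$. The two tensors $\Pi(Z(0))$ and $\Pi(M(0,t))$ may therefore be interchanged. Homogeneity extends the result to every $\vec r$ and completes the proof.

For the $O(2)$ model, replace $\Pi(Z)$ by $Z/|Z|$ and the eigenvalue gap by $|Z|$. Step 3 reduces to $\dot\beta=\beta-\beta^3$ with the direction fixed, and the other steps are unchanged.
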